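# A SHORT PROOF OF THE STRONG LAWS FOR COMPOSITIONS DERIVED FROM TRANSFORMED SUBORDINATORS

Claude

*Autonomous unpublished manuscript*

The range of a subordinator, mapped into $[0,1]$ by a diffeomorphism, splits a uniform sample into blocks. Gnedin, Pitman and Yor found the almost sure asymptotics of the block counts when the tail of the Lévy measure varies regularly at $0$ with index $-\alpha$, $0<\alpha\le1$. We derive their theorem from one exponential inequality, which compares a count with its compensator, and from the mean value theorem, which evaluates the compensator. The same inequality controls the far end of the range and gives convergence of all moments. Two slips in the published hypotheses are corrected, and examples show that the corrections are needed.

**1. Introduction.** A closed set $\widetilde{\mathcal R}\subset[0,1]$ of Lebesgue measure zero cuts the unit interval into open intervals, called *gaps*. If $n$ independent uniform points are thrown on $[0,1]$, the nonzero occupancy numbers of the gaps, read from left to right, form a *composition* of $n$. Write $K_n$ for the number of its parts and $K_{n,r}$ for the number of parts equal to $r$.

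Gnedin, Pitman and Yor [10] took for $\widetilde{\mathcal R}$ the closed range of $(\phi(S_t),t\ge0)$. Here $S$ is a subordinator without drift or killing, independent of the sample, and $\phi:[0,\infty)\to[0,1)$ is a continuously differentiable bijection with $\phi'>0$. The Lévy measure $\nu$ satisfies

$$
V(\lambda):=\nu[1/\lambda,\infty)=\lambda^\alpha\ell(\lambda),\qquad \lambda>0, \tag{1}
$$

with $0<\alpha\le1$ and $\ell$ slowly varying at infinity. These assumptions hold throughout. Let $K_n(t)$ and $K_{n,r}(t)$ count only the gaps created up to time $t$, so that $K_n=K_n(\infty)$. The main theorem of [10], Theorem 4.1 there and below, says that these counts, suitably scaled, converge almost surely to multiples of

$$
L(t)=\int_0^t\phi'(S_u)^\alpha\,du .
$$

For $t=\infty$ it requires further conditions on $\phi$ and $\nu$.

The proof in [10], also outlined in the survey [7], first counts the gaps longer than $x$ by squeezing their number between Riemann sums. It then passes to $t=\infty$ by Wald's identity and first passage estimates in four cases. Finally it converts gap counts into block counts by Karlin's strong law for infinite occupancy schemes [13] and Abel–Tauberian theorems. For $\phi(s)=1-e^{-s}$, convergence of moments is obtained separately from integral recursions. For this $\phi$ and $\alpha<1$, Haas and Miermont [11] recovered the convergence in distribution and of moments from a scaling limit for Markov chains.

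Our proof counts the occupied gaps directly. Let the sample points arrive in continuous time, and mark each gap by its length multiplied by the time at which it receives its $r$th point. The marks are independent gamma variables, so the gaps holding at least $r$ points are the atoms of a Poisson process that lie in a predictable set. Their number is asymptotic to its compensator, an ordinary integral along the path of $S$. The limit then follows by bounded convergence. No occupancy theorem, Tauberian theorem, subdivision of time or recursion is needed.

The closest earlier argument is in [10], Section 6.3, where a compensator gives $L^2$ convergence of the poissonized number of parts for $\phi(s)=1-e^{-s}$. For the same $\phi$ and $\alpha=0$, Barbour and Gnedin [1] and Iksanov and Jedidi [12] used that compensator to prove almost sure results. The exponential inequality is classical; see Freedman [6] for discrete time. Its usefulness in occupancy problems with fixed frequencies is noted in [8], Section 4, as is the device of counting boxes with *at least* $r$ balls. The contribution of this note is to make these tools yield the whole theorem, for general $\phi$, all $r$ and all $0<\alpha\le1$.

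The only theorem on regular variation that we use is Potter's bound ([3], Theorem 1.5.6): for each $\delta>0$ there is $\lambda_0$ such that

$$
V(\lambda x)\le 2\max(x^{\alpha-\delta},x^{\alpha+\delta})\,V(\lambda)\qquad\text{if }\lambda,\ \lambda x\ge\lambda_0 . \tag{2}
$$

We set $V(0)=0$ and write $\Phi(\lambda)=\int(1-e^{-\lambda y})\,\nu(dy)$, so that $\mathbb Ee^{-\lambda S_t}=e^{-t\Phi(\lambda)}$.

Section 2 reduces the strong laws to the asymptotics of one integral, which are found in Section 3. Section 4 concludes the proof, and Section 5 treats moments and the exponential case. The Appendix is not part of the proof. It shows that the statement for $t=\infty$ is false if two of the hypotheses in [10] are read literally, rather than as they are used in the proof there.

**2. Counts and compensators.** Consider a Poisson point process on $(0,\infty)\times E$ with intensity $du\,\eta(dx)$, where $\eta$ is $\sigma$-finite, together with its natural filtration. The compensation formula ([2], Section O.5) states that, for predictable $F\ge0$, the sum of $F(u,x)$ over the atoms has the same expectation as $\iint F(u,x)\,du\,\eta(dx)$. If $X$ is the number of atoms in a predictable set, we call the $du\,\eta(dx)$-measure $C$ of that set the *compensator* of $X$.

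LEMMA 2.1. *If $\mathbb EX<\infty$, then for every real $\theta$,*

$$
\mathbb E\exp\{\theta X-(e^\theta-1)C\}\le1 . \tag{3}
$$

*For any sequence $(X_n,C_n)$ of such pairs, almost surely, for each rational $\theta$,*

$$
\theta X_n\le(e^\theta-1)C_n+2\log n\qquad\text{for all large }n. \tag{4}
$$

*In particular, taking $\theta=-1$,*

$$
C_n\le 2X_n+4\log n\qquad\text{for all large }n. \tag{5}
$$

PROOF. Let $X(t)$ and $C(t)$ be the contributions of the times up to $t$. Since $\mathbb EC=\mathbb EX<\infty$, the first process makes finitely many unit jumps, and the second has bounded continuous paths. Hence $Z_t=\exp\{\theta X(t)-(e^\theta-1)C(t)\}$ has bounded paths and satisfies

$$
Z_t=1+(e^\theta-1)\int_0^tZ_{u-}\,\bigl(dX(u)-dC(u)\bigr),\qquad t\le\infty .
$$

Up to $T_k=\inf\{t:Z_t>k\}$ the integrand is at most $k$, so the compensation formula gives $\mathbb EZ_{T_k}=1$. Letting $k\to\infty$ and using Fatou's lemma, we get (3). By Markov's inequality, the $n$th inequality in (4) fails with probability at most $n^{-2}$. Apply the Borel–Cantelli lemma. $\square$

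A jump of $S$ at time $u$ creates a gap of length $p_u=\phi(S_u)-\phi(S_{u-})$. As there is no drift, $\widetilde{\mathcal R}$ has measure zero and $\sum_up_u=1$. Put

$$
h_\lambda(s)=\nu\{y:\phi(s+y)-\phi(s)\ge1/\lambda\},\qquad H_\lambda(t)=\int_0^th_\lambda(S_u)\,du .
$$

Then $H_\lambda(t)$ is the compensator of the gap count

$$
G_\lambda(t)=\#\{u\le t:\lambda p_u\ge1\}\le\lambda .
$$

Now fix $r\ge1$, and let $K^+_{n,r}(t)=\sum_{j\ge r}K_{n,j}(t)$. Let the sample points arrive at the epochs $\tau_1<\tau_2<\cdots$ of an independent Poisson process of unit rate. Given $S$, the gaps receive points according to independent Poisson processes with rates $p_u$. Thus gap $u$ receives its $r$th point at time $\gamma_u/p_u$, where, given $S$, the $\gamma_u$ are independent with law

$$
\mu_r(dz)=z^{r-1}e^{-z}\,dz/\Gamma(r).
$$

By the marking theorem ([14], Section 5.2), the triples $(u,S_u-S_{u-},\gamma_u)$ form a Poisson process with intensity $du\,\nu(dy)\,\mu_r(dz)$. Among the gaps created up to time $t$, the number holding at least $r$ points at sampling time $\rho$ is

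$$
X_\rho(t)=\#\{u\le t:\rho p_u\ge\gamma_u\}.
$$

It is at most the sample size, so its mean is finite. It counts the atoms in the predictable set $\{(u,y,z):u\le t,\ \phi(S_{u-}+y)-\phi(S_{u-})\ge z/\rho\}$. Its compensator is therefore

$$
C_\rho(t)=\int_0^\infty H_{\rho/z}(t)\,\mu_r(dz).
$$

The natural scale is the same average of $V$,

$$
V_r(\rho)=\int_0^\infty V(\rho/z)\,\mu_r(dz)=\frac{\rho^r}{\Gamma(r)}\int_0^\infty V(1/y)\,y^{r-1}e^{-\rho y}\,dy. \tag{6}
$$

Note that $V_r\le V_1=\Phi<\infty$. Also $V_r(\rho)\ge\mu_r(0,1]\,V(\rho)$, which grows faster than $\log\rho$. By (6), $V_r(\rho)$ increases and $V_r(\rho)/\rho^r$ decreases, so

$$
V_r(\rho)\le V_r(a\rho)\le a^rV_r(\rho),\qquad a\ge1. \tag{7}
$$

THEOREM 2.2. *Fix $t\le\infty$. Suppose that $H_\lambda(t)/V(\lambda)$ converges almost surely, as $\lambda\to\infty$, to a finite random variable $\Lambda$. Then, almost surely,*

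$$
K^+_{n,r}(t)/V_r(n)\to\Lambda\quad(r\ge1),\qquad G_n(t)/V(n)\to\Lambda .
$$

PROOF. Both $H_\lambda(t)$ and $V(\lambda)$ increase with $\lambda$. So for each $\varepsilon>0$ there is a finite random $B$ such that

$$
|H_\lambda(t)-\Lambda V(\lambda)|\le\varepsilon V(\lambda)+B\qquad\text{for all }\lambda>0 .
$$

Setting $\lambda=\rho/z$ and integrating against $\mu_r$ shows that $C_\rho(t)/V_r(\rho)\to\Lambda$.

Divide (4) by $\theta V_r(n)$, let $n\to\infty$, and then let $\theta\to0$ from each side. This gives $X_n(t)/V_r(n)\to\Lambda$. The same step applied to $(G_n(t),H_n(t))$ proves the second claim.

Finally, $K^+_{n,r}(t)=X_{\tau_n}(t)$ lies between $X_{\lfloor\tau_n\rfloor}(t)$ and $X_{\lceil\tau_n\rceil}(t)$. Since $\tau_n/n\to1$ almost surely, the first claim follows from (7). $\square$

**3. Evaluating the compensator.**

3.1. *Finite $t$.* Here the argument is deterministic.

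THEOREM 3.1. *For every path of $S$ and every $t<\infty$, we have $H_\lambda(t)/V(\lambda)\to L(t)$ as $\lambda\to\infty$.*

PROOF. Let $s\le S_t$, and let $\lambda$ be so large that $\phi(S_t)+1/\lambda\le\phi(S_t+1)$. Define $y$ by $\phi(s+y)-\phi(s)=1/\lambda$. By the mean value theorem, $1/y=\lambda\phi'(\xi)$ for some $\xi\in[s,s+y]\subset[0,S_t+1]$. Hence

$$
h_\lambda(s)=\nu[y,\infty)=V(\lambda\phi'(\xi)).
$$

As $\lambda\to\infty$ we have $\xi\to s$. Since $V$ is monotone and regularly varying, $h_\lambda(s)/V(\lambda)\to\phi'(s)^\alpha$. The ratio is at most $V(M\lambda)/V(\lambda)$, where $M$ is the maximum of $\phi'$ on $[0,S_t+1]$. Bounded convergence completes the proof. $\square$

3.2. *The full range.* We say that *condition* (A) holds if $\phi'$ is nonincreasing and there are constants $\beta\in(0,\alpha]$ and $c$, and a function $w\ge0$, such that

$$
\mathbb E\int_0^\infty\phi'(S_u)^\beta\,du<\infty, \tag{8}
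$$

$$
V(\lambda x)\le c\,x^\beta V(\lambda)+w(\lambda)\qquad\text{for }0<x\le\phi'(0)\text{ and large }\lambda, \tag{9}
$$

$$
\int_0^\infty\min\{w(\lambda),\lambda\phi'(s)\}\,ds=o(V(\lambda)). \tag{10}
$$

Thus (9) supplies an integrable majorant up to an error $w$, and (10) says that the error is negligible.

THEOREM 3.2. *Under* (A), *$H_\lambda(\infty)/V(\lambda)\to L(\infty)<\infty$ almost surely.*

PROOF. Finiteness of $L(\infty)$ follows from (8), since $\phi'$ is bounded. Concavity of $\phi$ and (9) give

$$
h_\lambda(s)\le V(\lambda\phi'(s))\le c\,\phi'(s)^\beta V(\lambda)+w(\lambda). \tag{11}
$$

Let $b=b(\lambda)=\inf\{s\ge 0:\lambda\phi'(s)\le w(\lambda)\}$. Then (10) reads

$$
w(\lambda)b+\lambda(1-\phi(b))=o(V(\lambda)). \tag{12}
$$

If $w(\lambda)=0$, then $b=\infty$ and both terms are zero. The integral

$$
R_\lambda=\int_0^\infty h_\lambda(S_u)\,\mathbf 1(S_u\ge b)\,du
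$$

is the compensator of the number of gaps of length at least $1/\lambda$ in $[\phi(b),1]$. As observed in [10], there is room for at most $\lambda(1-\phi(b))$ such gaps. By (5) and (12), $R_n=o(V(n))$ almost surely.

By the law of large numbers there is $\varepsilon>0$ such that, almost surely, $S_u\ge\varepsilon u$ for all large $u$. So after a sufficiently late time $t$, the path spends time at most $b/\varepsilon$ below any level $b$. For such $t$ and large $n$, (11) gives

$$
0\le H_n(\infty)-H_n(t)\le c\,V(n)\int_t^\infty\phi'(S_u)^\beta\,du+\frac{w(n)b(n)}{\varepsilon}+R_n .
$$

Divide by $V(n)$, let $n\to\infty$ using Theorem 3.1, and then let $t\to\infty$. Monotonicity in $\lambda$ extends the limit from integers to reals. $\square$

Condition (A) covers all four alternatives of [10], Theorem 3.3. We restate them in the variable $\lambda=1/y$. Our $m(\lambda)$ and $q(\lambda)$ are $\lambda r(1/\lambda)$ and $q(1/\lambda)$ in the notation of that paper.

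PROPOSITION 3.3. *Suppose that $\phi'$ is nonincreasing and that* (8) *holds with $\beta=\alpha$. Each of the following implies* (A).

(i) *There are $a,C>0$ such that $\ell(u)\le C\ell(\lambda)$ for $0<u<a\lambda$ and large $\lambda$.*

(ii) *For some functions $m$ and $q$, the inequality in* (i) *holds for $m(\lambda)<u<a\lambda$ and large $\lambda$, and both $\lambda q(\lambda)$ and $V(m(\lambda))\,\phi^{-1}(1-q(\lambda))$ are $o(V(\lambda))$.*

(iii) *Condition* (8) *holds for some $\beta<\alpha$, and $\ell$ is bounded on bounded sets.*

(iv) *Condition* (8) *holds for some $\beta<\alpha$, and for some function $q$ both $\lambda q(\lambda)$ and $\phi^{-1}(1-q(\lambda))$ are $o(V(\lambda))$.*

PROOF. In each case there are $a,c>0$ such that, for large $\lambda$,

$$
V(\lambda x)\le c\,x^\beta V(\lambda)\qquad\text{if }m(\lambda)<\lambda x<a\lambda .
$$

In (i) and (ii) this is the hypothesis, with $\beta=\alpha$ and, in (i), $m=0$. In (iv) it is (2), with $m=\lambda_0$ and $a=1$. In (iii) we may lower this $m$ to $0$, because $V(u)/u^\beta$ is bounded for $u\le\lambda_0$ and $\lambda^\beta\le V(\lambda)$ for large $\lambda$.

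The ratio $V(\lambda x)/V(\lambda)$ is bounded for $a\le x\le\phi'(0)$ and large $\lambda$. So, after increasing $c$, (9) holds with $w=V(m)$. If $m=0$, then (10) is trivial. Otherwise, splitting the integral at $\phi^{-1}(1-q)$ bounds it by $w\,\phi^{-1}(1-q)+\lambda q=o(V(\lambda))$. $\square$

REMARKS. These are the hypotheses as the proof in [10] uses them, with $\ell$ defined by (1) on the whole half-line. Their printed wording is weaker in two places, and the Appendix shows that the theorem fails under either literal reading.

First, condition (iia) of [10] is printed as $q=o(V)$, while the proof there uses $\lambda q=o(V)$.

Second, the inequality in (i) and (ii) is printed only for large $u$, say $u\ge u_0$ with $\ell(u_0)>0$, while the proof there also applies it to small $u$. This matters only for those $\lambda$ with $m(\lambda)<u_0$, and for these $\ell(\lambda)\ge\ell(u_0)/C$. Hence the two versions are equivalent if $\ell$ is bounded near $0$, for instance if $\mathbb ES_1<\infty$. The printed version also implies (A) when $\int_0^\infty\phi'(s)^\alpha ds<\infty$, which is the integrability test proposed in [10], Lemma 3.4. Indeed, for these $\lambda$ take $w=V(u_0)$. Then (10) follows by dominated convergence, since $\lambda^{-\alpha}\min(w,\lambda\phi')$ tends to $0$ and is at most $w^{1-\alpha}(\phi')^\alpha$.

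**4. Strong laws.** It remains to identify the constants.

THEOREM 4.1. *Assume* (1). *Let $t<\infty$, or let $t=\infty$ and assume* (A), *as holds under any of the conditions of Proposition* 3.3. *If $0<\alpha<1$, then almost surely, for all $r\ge1$,*

$$
\frac{K_n(t)}{\Gamma(1-\alpha)n^\alpha\ell(n)}\to L(t),\qquad
\frac{K_{n,r}(t)}{\Gamma(1-\alpha)n^\alpha\ell(n)}\to(-1)^{r-1}\binom{\alpha}{r}L(t).
$$

*If $\alpha=1$, put $\ell^*(n)=\int_0^\infty y^{-1}e^{-1/y}\ell(ny)\,dy$. Then almost surely*

$$
\frac{K_n(t)}{n\ell^*(n)}\to L(t),\qquad
\frac{K_{n,1}(t)}{n\ell^*(n)}\to L(t),\qquad
\frac{K_{n,r}(t)}{n\ell(n)}\to\frac{L(t)}{r(r-1)}\quad(r\ge2).
$$

PROOF. Theorems 2.2, 3.1 and 3.2 give $K^+_{n,r}(t)/V_r(n)\to L(t)$. For $r>\alpha$, dominated convergence in the first integral of (6) yields

$$
\frac{V_r(n)}{V(n)}\to\int_0^\infty z^{-\alpha}\mu_r(dz)=\frac{\Gamma(r-\alpha)}{\Gamma(r)}.
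$$

The majorant is $1+2z^{-\alpha-\delta}$ with $0<\delta<r-\alpha$, by monotonicity of $V$ and (2). Now $K_n=K^+_{n,1}$ and $K_{n,r}=K^+_{n,r}-K^+_{n,r+1}$, and

$$
\frac{\Gamma(r-\alpha)}{\Gamma(r)}-\frac{\Gamma(r+1-\alpha)}{\Gamma(r+1)}=\frac{\alpha\,\Gamma(r-\alpha)}{r!}.
$$

This equals $(-1)^{r-1}\binom\alpha r\Gamma(1-\alpha)$ if $\alpha<1$, and $1/(r(r-1))$ if $\alpha=1$.

Only $r=\alpha=1$ is left. Here the substitution $z=1/y$ gives $V_1(n)=n\ell^*(n)$. Since $\int z^{-1}\mu_1(dz)=\infty$, Fatou's lemma gives $V_1(n)/V(n)\to\infty$. Thus $K_n(t)-K_{n,1}(t)=K^+_{n,2}(t)=o(V_1(n))$. $\square$

By Theorem 2.2 and monotonicity, we have also proved the almost sure law for gap counts in [10]: under the same hypotheses, $G_\lambda(t)/V(\lambda)\to L(t)$.

**5. Moments and regenerative compositions.** Inequality (3) also transfers moment bounds from compensators to counts. This extends the moment convergence of [10], Theorem 6.3, beyond the exponential transformation.

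THEOREM 5.1. *Under* (A), *every limit in Theorem* 4.1 *also holds in $L^k$, for all $1\le k<\infty$.*

PROOF. By uniform integrability it suffices to show that $K^+_{n,r}(\infty)/V_r(n)$ is bounded in $L^k$ for each integer $k$. We omit the argument $t=\infty$.

By the strong Markov property, the mean time that $S$ spends in an interval of length one is at most $U=\mathbb E\int_0^\infty\mathbf 1(S_u\le1)\,du\le e/\Phi(1)$. So, in the notation of Theorem 3.2,

$$
\mathbb EH_\lambda\le c\,V(\lambda)\,\mathbb E\int_0^\infty\phi'(S_u)^\beta du+Uw(\lambda)(b+1)+\lambda(1-\phi(b)).
$$

Every Lévy measure of a subordinator has $V(\lambda)=O(\lambda)$, so (12) forces $b\to\infty$, and the right side is $O(V(\lambda))$. Also $\mathbb EH_\lambda\le\lambda$ for all $\lambda$. Averaging over $\mu_r$ gives $\mathbb EC_\rho=O(V_r(\rho))$.

By concavity of $\phi$, we have $C_\rho=\int_0^\infty f(S_u)\,du$ with $f$ nonincreasing. We use Kac's moment argument (see [5]). With $u_0=0$, we have $f(S_{u_j})\le f(S_{u_j}-S_{u_{j-1}})$, so independence of the increments gives

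$$
\mathbb EC_\rho^k=k!\int_{0<u_1<\dots<u_k}\mathbb E\prod_{j=1}^kf(S_{u_j})\,du_1\cdots du_k\le k!\,(\mathbb EC_\rho)^k. \tag{13}
$$

By (3) with $\theta=1$, $\mathbb E(X_\rho-2C_\rho)_+^k\le k!$. Hence $\mathbb EX_\rho^k=O(V_r(\rho)^k)$.

The event $\{\tau_n\le2n\}$ is independent of $K^+_{n,r}$ and has probability at least $1/2$. On this event $K^+_{n,r}\le X_{2n}$. Therefore $\mathbb E(K^+_{n,r})^k\le2\,\mathbb EX_{2n}^k$, and (7) completes the proof. $\square$

The choice $\phi(s)=1-e^{-s}$ gives the regenerative compositions of [9].

COROLLARY 5.2. *Let $\phi(s)=1-e^{-s}$ and assume only* (1). *Then the limits in Theorem* 4.1 *hold for each $t\le\infty$, almost surely and with all moments. Moreover,*

$$
L(\infty)=\int_0^\infty e^{-\alpha S_u}\,du,\qquad \mathbb EL(\infty)^k=\frac{k!}{\prod_{j=1}^k\Phi(\alpha j)} .
$$

PROOF. The expectation in (8) equals $1/\Phi(\beta)$ for every $\beta>0$. Case (iv) of Proposition 3.3 applies with $q(\lambda)=1/\lambda$, since then $\phi^{-1}(1-q)=\log\lambda$. The moment formula is known [4]. To obtain it, expand as in (13) and write $\sum_jS_{u_j}=\sum_j(k-j+1)(S_{u_j}-S_{u_{j-1}})$. The $j$th increment contributes the factor $1/\Phi(\alpha(k-j+1))$. $\square$

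## APPENDIX

In both examples below, $\alpha=1/2$, the derivative $\phi'$ decreases, and (8) holds with $\beta=\alpha$, yet the strong laws for the full range fail. This also gives a negative answer to the question in [10], Section 3.2, of whether integrability alone suffices.

Take $t=\infty$ and $r=1$. Then $C_n\ge\mu_1(0,1]H_n\ge H_n/2$, and $X_n\le K_{2n}$ for large $n$. So (5) gives, almost surely for large $n$,

$$
H_n\le4K_{2n}+8\log n,\qquad H_n\le2G_n+4\log n .
$$

It is therefore enough to show that $H_n/V(n)$ is unbounded with positive probability.

**A.1. The factor $\lambda$ in the condition on $q$.** Let $\nu$ be supported by $(0,1]$, with an atom at $1$ and with $\ell(\lambda)\sim(\log\lambda)^{-3}$. Let $\phi'(s)$ be proportional to $(s+2)^{-2}\log^{-4}(s+2)$. For $\beta=1/2$, the expectation in (8) is at most $U\sum_{j\ge0}\phi'(j)^{1/2}<\infty$. The printed form of (ii), which asks only for $q=o(V)$, holds with $q=1/2$ and $m(\lambda)=\lambda^{1/2}$.

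However, $h_n(s)\ge\nu\{1\}$ whenever $n\phi'(s+1)\ge1$. This holds for all $s$ up to a constant multiple of $n^{1/2}/\log^2n$. Since $S_u/u\to\mathbb ES_1<\infty$, almost surely $H_n$ is at least of order $n^{1/2}/\log^2n$. Thus $H_n/V(n)\to\infty$.

**A.2. Small arguments of $\ell$.** Put $t_k=2^{4^k}$ for $k\ge1$, so that $t_{k+1}=t_k^4$. Define

$$
\nu(dy)=\tfrac12y^{-3/2}\mathbf 1(y<1)\,dy+\sum_kt_k^{-1}\delta_{t_k^5}(dy),\qquad
\phi'(s)=\kappa\sum_kt_k^{-10}e^{-s/t_k^9},
$$

where $1/\kappa=\sum_kt_k^{-1}$. Then $\ell(\lambda)\to1$, so the inequality in (i) holds when both arguments are large, as the printed form requires. The atom at $t_{k+1}^5$ shows that $\Phi(\beta t_k^{-9})\ge(1-e^{-\beta})t_k^{-4}$. Hence, for $2/5<\beta\le1/2$,

$$
\mathbb E\int_0^\infty\phi'(S_u)^\beta du\le\kappa^\beta\sum_k\frac{t_k^{-10\beta}}{\Phi(\beta t_k^{-9})}<\infty .
$$

Let $E_k=\{S_{t_k^4}\le t_k^9\}$. Jumps larger than $t_k^5$ have total rate at most $2t_k^{-4}$, so with probability at least $e^{-2}$ none occurs by time $t_k^4$. The other jumps up to that time have a sum with mean $O(t_k^8)$. By Markov's inequality, $\liminf\mathbb P(E_k)\ge e^{-2}$. Thus infinitely many $E_k$ occur with probability at least $e^{-2}$.

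A jump of size $t_k^5$ from a position $s\le t_k^9$ creates a gap of length at least $t_k^5\phi'(2t_k^9)\ge\kappa e^{-2}t_k^{-5}$. Take $n_k=\lceil e^2t_k^5/\kappa\rceil$. On $E_k$ we have $H_{n_k}\ge t_k^4\cdot t_k^{-1}=t_k^3$, whereas $V(n_k)=O(t_k^{5/2})$. So $H_n/V(n)$ is unbounded with positive probability.
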